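\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\diver{div}
\DeclareMathOperator\sect{Sect}
\DeclareMathOperator\ric{Ric}
\DeclareMathOperator\vol{Vol}

\begin{document}
\title[Minimal graphs and the Poisson boundary]{On bounded entire minimal graphs, the Poisson boundary, and the asymptotic Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J32, 53A10, 53C21, 31C35}
\keywords{minimal graph equation, Dirichlet problem, Poisson boundary, Hadamard manifold}

\begin{abstract}
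We classify the bounded entire solutions of the minimal graph equation on every complete Riemannian manifold with Ricci curvature bounded from below. Each solution converges along almost every Brownian path, and each bounded measurable function on the Poisson boundary is the boundary value of exactly one bounded solution. On such manifolds, the Liouville property and the solvability of the asymptotic Dirichlet problem for minimal graphs are equivalent to their counterparts for the Laplacian. Applications include a Fatou theorem in pinched negative curvature and the solution of the asymptotic Dirichlet problem on universal covers of closed rank one manifolds. The curvature hypothesis is sharp: the equivalence of the Liouville properties fails in both directions if the curvature may tend to $-\infty$, however slowly. We also construct a Cartan-Hadamard surface on which the asymptotic Dirichlet problem is solvable for the Laplacian, although every bounded entire minimal graph is constant.
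\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the set of bounded solutions of the \emph{minimal graph equation}
\begin{equation}\label{mse}
\cM[u]:=\diver\frac{\nabla u}{W}=0,\qquad W=\sqrt{1+|\nabla u|^2},
\end{equation}
on a complete, connected, noncompact Riemannian manifold $M$ of dimension $n\ge2$. An \emph{entire solution} is a smooth solution defined on all of $M$. Its graph is a complete minimal hypersurface of $M\times\R$. We write $\rho=d(o,\cdot)$ for the distance from a base point.

The usual source of bounded entire solutions is a boundary value problem at infinity. Let $M$ be a Cartan-Hadamard manifold, that is, simply connected and nonpositively curved, and let $\bar M=M\cup M(\infty)$ be its compactification in the cone topology. We call the \emph{asymptotic Dirichlet problem} for an equation \emph{solvable} if every $f\in C(M(\infty))$ has an extension in $C(\bar M)$ that satisfies the equation in $M$.

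For the Laplacian, Anderson \cite{And} and Sullivan \cite{Sul} proved solvability in pinched negative curvature, and Anderson and Schoen \cite{AS} described all bounded harmonic functions there by their nontangential limits. Ballmann \cite{Bal} treated universal covers of closed rank one manifolds, and Hsu \cite{Hsu} allowed the curvature to decay or to be unbounded. For \eqref{mse}, solvability under upper bounds $\sect\le-k^2<0$ was studied by Nelli and Rosenberg \cite{NR}, G\'alvez and Rosenberg \cite{GR}, and Ripoll and Telichevesky \cite{RT}. Our starting point is the following theorem of Casteras, Holopainen, and Ripoll.

\begin{Thm}\cite[Theorem 1.5]{CHR}\label{ThmCHR}
The asymptotic Dirichlet problem for \eqref{mse} is solvable on a Cartan-Hadamard manifold if, for some $\phi>1$ and $\eps>0$,
\[
-\rho^{2\phi-4-\eps}\le\sect\le-\phi(\phi-1)\rho^{-2}
\]
outside a compact set.
\end{Thm}

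Further sufficient conditions appear in \cite{CHH,CHR2,CHR3}; see the survey \cite{Hei}. They are proved by methods adapted to the nonlinear equation, yet they closely resemble the conditions known for the Laplacian. Holopainen and Ripoll \cite{HR} drew attention to this coincidence.

Nonexistence results show the same pattern. Following Rosenberg, Schulze, and Spruck \cite{RSS}, both Colombo, Magliaro, Mari, and Rigoli \cite{CMMR} and Ding \cite{D1} proved that positive entire solutions are constant if $\ric\ge0$. Ding needs only global volume doubling and Poincar\'e inequalities. The closest result to ours is also due to Ding \cite{D2}: under a lower Ricci bound, parabolicity is equivalent to its analogue for \eqref{mse}. Parabolicity concerns solutions outside compact sets and does not decide whether nonconstant bounded entire solutions exist. For instance, both $\R^3$ and $\mathbb H^3$ are nonparabolic.

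We show that under a lower curvature bound the linear and nonlinear problems are equivalent. Here is a first consequence of our main theorem.

\begin{Thm}\label{ThmADP}
Let $M$ be a Cartan-Hadamard manifold with curvature bounded from below. The asymptotic Dirichlet problem is solvable for the minimal graph equation if and only if it is solvable for the Laplace equation. The same holds for any Hausdorff compactification of any complete manifold with Ricci curvature bounded from below.
\end{Thm}

To state the main theorem, let $X_t$ be the Brownian motion generated by $\Delta$, with law $\Prob_x$ and expectation $\E_x$ when started at $x$. ``Almost surely'' means $\Prob_x$-almost surely for every $x$. We write $v_\infty=\lim_{t\to\infty}v(X_t)$ when this limit exists almost surely.

\begin{Thm}\label{ThmMain}
Let $M$ be complete with $\ric\ge-(n-1)\kappa^2$ for some $\kappa>0$.
\begin{enumerate}
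\item[(a)] If an entire solution $u$ of \eqref{mse} is bounded from below, then the limit $u_\infty\in(-\infty,\infty]$ exists almost surely.
\item[(b)] The formula $\cH u(x)=\E_x u_\infty$ defines a bijection $\cH$ from the bounded entire solutions of \eqref{mse} onto the bounded harmonic functions, and $(\cH u)_\infty=u_\infty$.
\item[(c)] Any two bounded entire solutions satisfy
\[
\sup_M(u-v)=\sup_M(\cH u-\cH v).
\]
Thus $\cH$ and $\cH^{-1}$ preserve order and uniform distance.
\item[(d)] If $0\le u\le m$, then $C^{-1}u\le\cH u\le Cu$, where $C=C(n,\kappa m)$.
\end{enumerate}
\end{Thm}

Bounded harmonic functions correspond to $L^\infty$ functions on the Poisson boundary. Hence (b) solves the Dirichlet problem for \eqref{mse} on that boundary, uniquely and for bounded measurable data of any size, and shows that there are no other bounded solutions. On a symmetric space of noncompact type, for example, the bounded entire minimal graphs are parametrized by $L^\infty$ of the Furstenberg boundary \cite{Fur}. No upper curvature bound, convexity, or noncollapsing is assumed.

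\begin{corollary}\label{CorL}
A complete manifold with Ricci curvature bounded from below has a nonconstant bounded entire solution of \eqref{mse} if and only if it has a nonconstant bounded harmonic function. On a regular cover of a closed manifold, such solutions exist if the deck group is nonamenable, and do not exist if it is polycyclic or of subexponential growth.
\end{corollary}

Fatou theorems for minimal graphs over bounded discs were proved in \cite{CR,ER}. We know of no earlier version of the next result, even for $\mathbb H^2$.

\begin{corollary}\label{CorF}
Let $M$ be a Cartan-Hadamard manifold of pinched negative curvature, and let $\nu$ be the harmonic measure on $M(\infty)$ seen from $o$. Every bounded entire solution of \eqref{mse} has nontangential limits $\nu$-almost everywhere. Every $f\in L^\infty(\nu)$ arises in this way from exactly one bounded entire solution.
\end{corollary}

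\begin{corollary}\label{CorD}
The asymptotic Dirichlet problem for \eqref{mse} is uniquely solvable on a Cartan-Hadamard manifold $M$ in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ is the universal cover of a closed manifold of rank one.
\item[(b)] Outside a compact set, $-C\rho^{2\beta}\le\sect\le-\phi(\phi-1)\rho^{-2}$, where $\phi>1$, $\beta\le0$, and $\beta<2\phi-3$.
\end{enumerate}
\end{corollary}

The manifolds in (a) may contain flats. Part (b) improves Theorem~\ref{ThmCHR} for all $1<\phi\le2$. For a constant lower bound it requires $\phi>3/2$ instead of $\phi>2$.

The proof of Theorem~\ref{ThmMain} uses no barriers. It rests on the inequality
\begin{equation}\label{basic}
\Bigl|\nabla u-\frac{\nabla u}{W}\Bigr|\le\frac{|\nabla u|^2}{W},
\end{equation}
which follows from $W-1\le|\nabla u|$. Because of \eqref{basic}, both $e^{\lambda u}$ and $e^{-\lambda u}$, for large $\lambda$, behave like subharmonic functions when tested against a weight with Lipschitz logarithm. The Li--Yau inequality supplies such weights. The exponential and logarithmic test functions we use are classical; see \cite{GT,Mos}. Reductions to linear potential theory are known for harmonic maps with small image \cite{ACM,Ken}, and the proof of (c) is in the spirit of the perturbation theory of elliptic measures \cite{FKP}.

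Finally, we turn to the necessity of the lower curvature bound. Our results do not contain the cases of \cite{CHR} with unbounded curvature, and without the bound the general equivalence is false.

\begin{Thm}\label{ThmEx}
\textup{(a)} There is a Cartan-Hadamard surface on which the asymptotic Dirichlet problem for the Laplacian is solvable, but every positive entire solution of \eqref{mse} is constant.

\textup{(b)} Let $b\colon[0,\infty)\to[2,\infty)$ be increasing and unbounded. There are complete manifolds $M_1$ and $M_2$ with $\sect\ge-b(\rho)$ such that $M_1$ has nonconstant bounded harmonic functions but no nonconstant bounded entire solutions of \eqref{mse}, while the opposite holds on $M_2$.
\end{Thm}

\section{Preliminaries}\label{SecPre}

Multiplying the metric by $\kappa^2$ and $u$ by $\kappa$ preserves \eqref{mse} and only changes the speed of Brownian motion. We therefore assume $\ric\ge-(n-1)$ in Sections~\ref{SecPre}--\ref{SecApp}, except in Lemma~\ref{LemApprox}. Unmarked integrals are over $M$ with respect to volume. Let $p_t(x,y)$ be the heat kernel and $P_tF(x)=\E_xF(X_t)$ the heat semigroup. We use five known results.

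\begin{enumerate}
\item[(F1)] \emph{Radial comparison} \cite[Section 3.5]{HsuB}. The probability $\Prob_x(d(x,X_t)\le r)$ is at least the corresponding probability in $\mathbb H^n$. Hence $P_t1=1$ and, for $0<r\le1$ and $A>0$,
\[
\Prob_x\bigl(d(x,X_1)\le r\bigr)\ge c(n)r^n,\qquad \E_xe^{Ad(x,X_1)}\le C(n,A).
\]
\item[(F2)] \emph{Li--Yau inequality} \cite[Theorem 1.3]{LY}. For $t\ge1$, the function $p_t=p_t(x,\cdot)$ satisfies $|\nabla p_t|^2/p_t\le2\partial_tp_t+c_np_t$.
\item[(F3)] \emph{Local Poincar\'e inequality} \cite[Theorem 4.7.2]{BGL}. If $F$ is smooth and $F$, $|\nabla F|$ are bounded, then $P_1(F^2)-(P_1F)^2\le C(n)P_1(|\nabla F|^2)$.
\item[(F4)] \emph{Harnack inequality} \cite{SC}. Let $a$ be a smooth field of symmetric endomorphisms with eigenvalues in $[\mu,1]$, $\mu>0$. If $z>0$ and $\diver(a\nabla z)=0$ on $M$, then $z(y)\le C(n,\mu)z(x)$ whenever $d(x,y)\le1$.
\item[(F5)] \emph{Global gradient estimate} \cite[Theorem 3]{CMMR}. Positive entire solutions of \eqref{mse} satisfy $W\le e^{\sqrt{n-1}\,u}$.
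\end{enumerate}

Iterating (F4) gives $z(y)\le C^{1+d(x,y)}z(x)$. Together with (F1), this yields
\begin{equation}\label{harn}
C^{-1}z\le P_1z\le Cz,\qquad C=C(n,\mu).
\end{equation}
Adding a small constant extends \eqref{harn} to solutions $z\ge0$.

The derivative of the map $V\mapsto V/\sqrt{1+|V|^2}$ is symmetric, with eigenvalues in $[(1+|V|^2)^{-3/2},1]$. Given solutions $u,v$ of \eqref{mse}, let $a$ be the mean of this derivative over the segment from $\nabla v$ to $\nabla u$. Then
\begin{equation}\label{diff}
\diver\bigl(a\nabla(u-v)\bigr)=0,\qquad
\|\mathrm{Id}-a\|^2\le\|\mathrm{Id}-a\|\le\tfrac32\bigl(|\nabla u|^2+|\nabla v|^2\bigr).
\end{equation}
In particular, $u-v$ obeys the maximum principle.

If $h$ is bounded and harmonic, then $h(X_t)$ is a martingale, so $h_\infty$ exists and $h(x)=\E_xh_\infty$. More generally, suppose that $v$ is bounded and continuous and that $v_\infty$ exists. Then $\cH v(x):=\E_xv_\infty=\lim_{t\to\infty}P_tv(x)$ is fixed by $P_t$, and so is harmonic. By the Markov property, $\cH v(X_t)$ and $P_1v(X_t)$ are the conditional expectations of $v_\infty$ and $v(X_{t+1})$ given the path up to time $t$. Therefore
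\begin{equation}\label{lim}
(\cH v)_\infty=v_\infty,\qquad P_1v(X_t)\to v_\infty\ \text{ in }L^1(\Prob_x).
\end{equation}

Since $M$ need not have a mean convex exhaustion, we construct solutions from the following approximation. The gradient estimate in its proof uses Korevaar's method \cite{Kor}.

\begin{Lem}\label{LemApprox}
Let $M$ be any complete manifold and let $h\in C^\infty(M)$ be bounded. For $0<\eps\le1$ there is $u_\eps\in C^\infty(M)$ with
\begin{equation}\label{approx}
\cM[u_\eps]=\eps(u_\eps-h),\qquad \inf h\le u_\eps\le\sup h.
\end{equation}
Along a sequence $\eps\to0$, these functions converge in $C^2_{\mathrm{loc}}$ to an entire solution of \eqref{mse}.
\end{Lem}

\begin{proof}
Assume $\inf h=0$ and $\sup h=m$. Let $\chi\in C_0^\infty$ with $0\le\chi\le1$, and let $u$ satisfy \eqref{approx} near the support of $\chi$. We first bound $W$ on $\{\chi=1\}$. Constants may depend on $m$, $\chi$, and on $h$ and the metric near that support, but not on $u$ or $\eps$.

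Let $g$ be the metric of the graph, $II$ its second fundamental form, and $H=\eps(u-h)$. Then $\Delta_gu=H/W$ and
\[
\Delta_g\chi=g^{ij}\chi_{;ij}-H\langle\nabla\chi,\nabla u\rangle/W
\]
are bounded. The Jacobi equation for the vertical Killing field gives
\begin{align*}
\Delta_g\log W&=|\nabla^g\log W|_g^2+|II|^2+\frac{\ric(\nabla u,\nabla u)}{W^2}+\frac{\langle\nabla H,\nabla u\rangle}{W}\\
&\ge|\nabla^g\log W|_g^2-C,
\end{align*}
since $\langle\nabla H,\nabla u\rangle/W\ge-|\nabla h|$.

Put $\psi=u-m-1+(m+2)\chi$ and $\eta=e^{k\psi}-1$, with $k>0$. Then $\psi\ge1$ on $\{\chi=1\}$ and $\psi\le-1$ on $\{\chi=0\}$, so $\eta W$ has a positive interior maximum. At that point $\nabla^g\log W=-\nabla^g\log\eta$, and hence $\Delta_g\eta\le C\eta$. It follows that
\[
k^2|\nabla^g\psi|_g^2\le C(1+k)
\]
there, with $C$ independent of $k$. Fix $k$ so large that this forces $|\nabla^g\psi|_g\le1/2$. Since $|\nabla^g\psi|_g\ge|\nabla\psi|/W\ge(|\nabla u|-C)/W$, we get a bound for $W$ at the maximum point, and thus on $\{\chi=1\}$. Interior elliptic estimates \cite[Chapters 6 and 13]{GT} then bound all higher derivatives.

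Now embed a large smooth compact domain of $M$ isometrically into a closed $n$-manifold, and extend $h$ with values in $[0,m]$. On the closed manifold, solve $\cM[u]=\eps(u-\tau h)$, $0\le\tau\le1$, by the continuity method, starting from $u=0$. The linearization has the form $\diver(a\nabla\,\cdot\,)-\eps$ and is invertible. The maximum principle gives $0\le u\le m$, and the estimate above applies with $\chi\equiv1$. So there is a solution for $\tau=1$. The local estimates allow us to pass to limits, first along an exhaustion of $M$ and then as $\eps\to0$.
\end{proof}

\section{Construction of a weight}

For $x\in M$ and $0<\eps\le1$, define
\[
G(y)=G_{x,\eps}(y)=\int_0^\infty e^{-\eps t}p_{t+1}(x,y)\,dt .
\]
The time shift removes the pole of the resolvent kernel. We have $\int G=1/\eps$. For bounded $F$, put
\[
S_\eps F(x)=\eps\int GF=\eps\int_0^\infty e^{-\eps t}P_{t+1}F(x)\,dt.
\]
Then $\Delta S_\eps F=\eps(S_\eps F-P_1F)$. Thus $S_\eps F$ converges locally uniformly to a bounded harmonic function along some sequence $\eps\to0$. If $F$ is continuous and $F_\infty$ exists, then $S_\eps F\to\cH F$ pointwise as $\eps\to0$.

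To integrate by parts we use the cutoffs $\eta_j=\min(1,(j-\rho)_+)$. They increase to $1$, and
\begin{equation}\label{stokes}
\int\eta_j\diver Y\to0
\end{equation}
for every integrable, locally Lipschitz vector field $Y$.

\begin{Lem}\label{LemG}
The function $G$ is smooth and positive. There is $K=K(n)\ge\sqrt{n-1}$ such that
\begin{equation}\label{Gest}
|\nabla G|\le KG,\qquad p_1(x,\cdot)\le K^2G.
\end{equation}
If $F$ is bounded and locally Lipschitz, with $\int G|\nabla F|<\infty$, then
\begin{equation}\label{green}
S_\eps F(x)-P_1F(x)=-\int\langle\nabla F,\nabla G\rangle.
\end{equation}
\end{Lem}

\begin{proof}
We have $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$, and the right side is nonincreasing in $t$. By interior parabolic estimates, $p_t(x,\cdot)$ and its derivatives are locally bounded, uniformly for $t\ge1$. We may therefore differentiate under the integral, obtaining $\Delta G=\eps G-p_1(x,\cdot)$. The Cauchy--Schwarz inequality and (F2) give
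\[
\frac{|\nabla G|^2}{G}\le\int_0^\infty e^{-\eps t}\frac{|\nabla p_{t+1}|^2}{p_{t+1}}\,dt
\le2\bigl(\eps G-p_1(x,\cdot)\bigr)+c_nG.
\]
This proves \eqref{Gest}. For \eqref{green}, apply \eqref{stokes} to $Y=F\nabla G$.
\end{proof}

The next lemma is our main estimate. It requires no bound on $\nabla u$.

\begin{Lem}\label{LemKey}
Let $u\in C^\infty(M)$, $\lambda=\pm2K$, and $w=e^{\lambda u}$. Suppose that $w$ and $\cM[u]$ are bounded. Then $I=\lambda^2\int Gw|\nabla u|^2/W$ is finite, and
\begin{equation}\label{key}
\tfrac12I\le S_\eps w(x)-P_1w(x)-\lambda\int Gw\,\cM[u]\le\tfrac32I.
\end{equation}
\end{Lem}

\begin{proof}
The field $Y=G\nabla w/W$ is integrable, because $|\nabla w|/W\le2Kw$. Its divergence is
\[
\diver Y=\lambda Gw\,\cM[u]+\lambda^2Gw\frac{|\nabla u|^2}{W}+\frac{\langle\nabla w,\nabla G\rangle}{W}.
\]
The first and third terms are integrable and the second is nonnegative. By \eqref{stokes} and monotone convergence, $I<\infty$ and
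\begin{equation}\label{tested}
\lambda\int Gw\,\cM[u]+I=-\int\frac{\langle\nabla w,\nabla G\rangle}{W}.
\end{equation}
By \eqref{basic}, $|\nabla u|\le1+|\nabla u|^2/W$. Hence $\int G|\nabla w|<\infty$ and \eqref{green} applies to $w$. Subtracting \eqref{tested} from it gives
\[
S_\eps w(x)-P_1w(x)-\lambda\int Gw\,\cM[u]-I
=-\lambda\int w\Bigl\langle\nabla u-\frac{\nabla u}{W},\nabla G\Bigr\rangle.
\]
By \eqref{basic} and \eqref{Gest}, the right side has absolute value at most $KI/|\lambda|=I/2$.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}

\subsection*{Existence of limits}
To prove (a), we may assume $u>0$. Put
\[
w=e^{-2Ku},\qquad q=4K^2w\frac{|\nabla u|^2}{W},\qquad \Pi=\int_1^\infty P_tq\,dt.
\]
By (F5), $wW\le1$. Consequently
\begin{equation}\label{wq}
0<w<1,\qquad |\nabla w|^2=wWq\le q\le4K^2.
\end{equation}
Apply Lemma~\ref{LemKey} with $\lambda=-2K$. The integral $I=\int Gq$ increases to $\Pi(x)$ as $\eps\to0$, and $S_\eps w$ converges along a sequence to a bounded harmonic function $k$. Thus
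\begin{equation}\label{Pi}
\Pi\le2,\qquad 0\le k-P_1w\le\tfrac32\Pi.
\end{equation}
The function $\int_0^\infty P_tq\,dt$ is bounded, and $\Pi$ is its image under $P_1$. Hence $\Pi$ is continuous. Moreover, $P_t\Pi=\int_{t+1}^\infty P_sq\,ds$ decreases to zero. So $\Pi(X_t)$ is a continuous nonnegative supermartingale whose mean tends to zero, and $\Pi_\infty=0$.

It remains to compare $w$ with $P_1w$. Let $s=|w(x)-P_1w(x)|\le1$. Since $w$ is $2K$-Lipschitz, $|w-P_1w(x)|\ge s/2$ on $B(x,s/(4K))$. Using (F1), (F3), \eqref{wq}, and \eqref{Gest}, we obtain
\[
c\,s^{n+2}\le P_1(w^2)(x)-\bigl(P_1w(x)\bigr)^2\le CP_1q(x)\le CK^2\Pi(x).
\]
With \eqref{Pi}, this gives $|w-k|\le C\Pi^{1/(n+2)}$. Hence $w(X_t)\to k_\infty$ almost surely, which proves (a).

For bounded $u$ it now follows from Section~\ref{SecPre} that $\cH u$ is harmonic and $(\cH u)_\infty=u_\infty$. In that case $W$ and $1/w$ are bounded, so \eqref{Pi} also gives
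\begin{equation}\label{energy}
\sup_{x\in M,\ 0<\eps\le1}\int G_{x,\eps}|\nabla u|^2<\infty.
\end{equation}

\subsection*{Comparison and uniqueness}
Let $u,v$ be bounded entire solutions, and put $s=\sup(u-v)$ and $s'=\sup(\cH u-\cH v)$. Clearly $s'\le s$, and $u_\infty-v_\infty\le s'$ almost surely. Suppose that $s'<s$. For $\delta>0$, let
\[
z=s+\delta-(u-v),\qquad \zeta=\log z.
\]
By (F5), $u$ and $v$ have bounded gradients. Therefore $\zeta$ and $\nabla\zeta$ are bounded, and the field $a$ in \eqref{diff} has eigenvalues in $[\mu,1]$ for some $\mu>0$. Since $\diver(a\nabla z)=0$, applying \eqref{stokes} to $Ga\nabla\zeta$ gives
\[
\int\langle a\nabla\zeta,\nabla G\rangle=\int G\langle a\nabla\zeta,\nabla\zeta\rangle.
\]
Hence, by Lemma~\ref{LemG},
\begin{align*}
S_\eps\zeta(x)-P_1\zeta(x)
&=-\int G\langle a\nabla\zeta,\nabla\zeta\rangle-\int\langle(\mathrm{Id}-a)\nabla\zeta,\nabla G\rangle\\
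&\le\int G\bigl(-\mu|\nabla\zeta|^2+K\|\mathrm{Id}-a\|\,|\nabla\zeta|\bigr)\\
&\le\frac{K^2}{4\mu}\int G\|\mathrm{Id}-a\|^2\le C.
\end{align*}
The last step uses \eqref{diff} and \eqref{energy}, so $C$ is independent of $x$, $\eps$, and $\delta$. Let $\eps\to0$. Since $\zeta_\infty\ge\log(s-s')$, Jensen's inequality and \eqref{harn} yield
\[
s-s'\le e^C\exp\bigl(P_1\zeta(x)\bigr)\le e^CP_1z(x)\le C'z(x).
\]
Taking the infimum over $x$ gives $s-s'\le C'\delta$, which is false for small $\delta$. This proves (c), and with it the injectivity of $\cH$.

\subsection*{Existence of solutions}
Let $h$ be bounded and harmonic, and let $u$ be a limit of the functions $u_\eps$ from Lemma~\ref{LemApprox}. Apply Lemma~\ref{LemKey} to $u_\eps$, using the same $\eps$ in the weight. For both $\lambda=2K$ and $\lambda=-2K$ we get
\[
P_1e^{\lambda u_\eps}\le S_\eps\Bigl(e^{\lambda u_\eps}\bigl(1+\lambda(h-u_\eps)\bigr)\Bigr)\le S_\eps e^{\lambda h},
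\]
where the second step is $1+t\le e^t$. In the limit,
\[
P_1e^{\lambda u}\le\cH(e^{\lambda h})\quad\text{on }M.
\]
By (a), $u_\infty$ exists. Evaluating at $X_t$ and using \eqref{lim}, we find $e^{\lambda u_\infty}\le e^{\lambda h_\infty}$ almost surely. This holds for both signs of $\lambda$, so $u_\infty=h_\infty$ and $\cH u=h$. This completes (b).

\subsection*{The pointwise estimate}
Let $0\le u\le m$ be an entire solution. Letting $\eps\to0$ in Lemma~\ref{LemKey} gives $P_1e^{\pm2Ku}\le\cH(e^{\pm2Ku})$. Equivalently,
\[
P_1(e^{2Ku}-1)\le\cH(e^{2Ku}-1),\qquad \cH(1-e^{-2Ku})\le P_1(1-e^{-2Ku}).
\]
On $[0,m]$, both $e^{2Kt}-1$ and $1-e^{-2Kt}$ are comparable to $t$. Thus $\cH u$ and $P_1u$ are comparable, with constants depending only on $n$ and $m$. By (F5), estimate \eqref{harn} applies to $z=u$ with $a=W^{-1}\mathrm{Id}$ and $\mu=e^{-\sqrt{n-1}\,m}$. This proves (d). \qed

\section{Proofs of Theorem \ref{ThmADP} and the corollaries}\label{SecApp}

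The map $\cH$ commutes with adding constants and with changing sign. By Theorem~\ref{ThmMain}(c), bounded entire solutions $u,v$ and constants $c$ therefore satisfy
\begin{equation}\label{transfer}
|u-c|\le v\ \text{ on }M\quad\Longleftrightarrow\quad|\cH u-c|\le\cH v\ \text{ on }M.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmADP}]
Let $f$ be continuous on $\bar M\setminus M$, let $\xi\in\bar M\setminus M$, and put $c=f(\xi)$.

Suppose that the linear problem is solvable, and let $h$ and $k$ be the harmonic extensions of $f$ and $|f-c|$. The maximum principle gives $|h-c|\le k$. By \eqref{transfer} and Theorem~\ref{ThmMain}(d),
\[
|\cH^{-1}h-c|\le\cH^{-1}k\le Ck,
\]
and the right side tends to zero at $\xi$. Since $\xi$ is arbitrary, $\cH^{-1}h$ has boundary values $f$.

Conversely, let $u$ and $v$ solve \eqref{mse} with boundary values $f$ and $|f-c|$. Then $|u-c|\le v$ by the maximum principle for \eqref{diff}. Hence $|\cH u-c|\le\cH v\le Cv$, and $\cH u$ has boundary values $f$.
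\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorL}]
The bijection $\cH$ fixes the constants, which gives the first assertion. The statements about covers hold for bounded harmonic functions by the theorems of Lyons and Sullivan \cite{LS} and Kaimanovich \cite{Kai}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorF}]
By \cite{AS}, taking nontangential limits is a linear order isomorphism from the bounded harmonic functions onto $L^\infty(\nu)$. It suffices to show that $u$ has the same nontangential limits $f$ as $\cH u$.

For each rational $c$ with $|c|\le\|f\|_\infty+1$, let $k_c$ be the bounded harmonic function with limits $|f-c|$. Then $|\cH u-c|\le k_c$. As above, $|u-c|\le Ck_c$, with $C$ independent of $c$. For almost every $\xi$, and all these $c$ at once, the nontangential upper limit of $|u-f(\xi)|$ at $\xi$ is thus at most $(C+1)|f(\xi)-c|$. Let $c\to f(\xi)$.
\end{proof}

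\begin{proof}[Proof of Corollary~\ref{CorD}]
Uniqueness follows from \eqref{diff}. By Theorem~\ref{ThmADP}, we need only solve the linear problem. In case (a) this is Ballmann's theorem \cite{Bal}. We give a proof in case (b); for related results on Brownian motion, see \cite{Hsu,Le}.

We may assume $\beta>-1$. Write $B_R=B(o,R)$ for $R\ge1$. Volume comparison gives $\log\vol B_R\le CR^{1+\beta}$. Choose a smooth nonpositive radial upper bound for the curvature that equals $-\phi(\phi-1)/r^2$ for large $r$. Let $J$ be the corresponding Jacobi function, with $J(0)=0$ and $J'(0)=1$. It is increasing, and comparable to $r^\phi$ for $r\ge1$. Put
\[
U_R(r)=\int_r^\infty J(s)^{1-n}\int_0^{\min(s,R)}J(t)^{n-1}\,dt\,ds.
\]
Since $(n-1)\phi>1$, we have $U_R\le CR^2$, and $U_R(r)\to0$ as $r\to\infty$. By Laplace comparison, $\Delta(U_R\circ\rho)\le-1_{B_R}$ weakly. Hence $U_R\circ\rho$ dominates the Green potential of $1_{B_R}$, and
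\[
\int_{B_R}G\le U_R(\rho(x)).
\]

Unit balls have at least Euclidean volume, so \eqref{Gest} now gives $G<\tau:=C_1R^2$ on $B_R$. We take $C_1$ so large that also $\tau>\sigma:=1/\vol B_R$. Apply \eqref{green} to $F=\log\min(\max(G,\sigma),\tau)$. This gives
\[
\int_{\{\sigma<G<\tau\}}\frac{|\nabla G|^2}{G}\le\log\frac\tau\sigma\le CR^{1+\beta}.
\]
The integral of $|\nabla G|^2/G$ over $B_R\cap\{G\le\sigma\}$ is at most $K^2$. By Cauchy--Schwarz,
\[
\int_{B_R}|\nabla G|\le CR^{(1+\beta)/2}U_R(\rho(x))^{1/2}.
\]

Identify $M(\infty)$ with the unit sphere of $T_oM$. Extend a smooth boundary function radially, and cut it off near $o$, to obtain $f\in C^\infty(M)\cap C(\bar M)$. By Rauch comparison, $|\nabla f|\le C(1+\rho)^{-\phi}$. Using \eqref{green} and a dyadic decomposition, we get
\[
|S_\eps f(x)-P_1f(x)|\le C\sum_{R=1,2,4,\dots}R^{(1+\beta)/2-\phi}\,U_R(\rho(x))^{1/2}.
\]
The terms are at most $CR^{(3+\beta)/2-\phi}$, which is summable. So the sum tends to zero as $\rho(x)\to\infty$. By (F1), $P_1f-f$ also tends to zero at infinity. A harmonic limit of $S_\eps f$ therefore has the required boundary values. Continuous data follow by uniform approximation.
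\end{proof}

\section{Proof of Theorem \ref{ThmEx}}

The hypothesis of the next lemma is a form of Ding's $M$-parabolicity \cite{D2}.

\begin{Lem}\label{LemCut}
Let $0\le\varphi_k\le1$ be compactly supported Lipschitz functions, equal to $1$ on sets that exhaust $M$. Suppose that
\[
\int_{A_k}|\nabla\varphi_k|+\int_{M\setminus A_k}|\nabla\varphi_k|^2\to0
\]
for some measurable sets $A_k$. Then every positive entire solution of \eqref{mse} is constant.
\end{Lem}

\begin{proof}
Let $I_k=\int\varphi_k^2e^{-u}|\nabla u|^2/W$. Testing \eqref{mse} with $\varphi_k^2e^{-u}$ gives
\[
I_k\le2\int\varphi_ke^{-u}|\nabla\varphi_k|\frac{|\nabla u|}{W}
\le2\int_{A_k}|\nabla\varphi_k|+\tfrac12I_k+2\int_{M\setminus A_k}|\nabla\varphi_k|^2.
\]
Thus $I_k\to0$, and $\nabla u=0$.
\end{proof}

\subsection*{The Cartan-Hadamard surface}
We use the metric $dr^2+J(r,\theta)^2d\theta^2$ on $\R^2$, where $J=\lim J_k$ and
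\[
J_0=r,\qquad J_k=J_{k-1}+\Lambda_k\chi_k(\theta)\psi_k(r-r_k).
\]
Here $r_1=2$, $r_{k+1}\ge r_k+1$, $\Lambda_k>0$, and $\chi_k\ge0$ is smooth. Each $\psi_k$ is smooth and convex, vanishes exactly on $(-\infty,0]$, and is eventually affine. Since $J_{rr}\ge0$, this is a Cartan-Hadamard surface, and $\theta$ parametrizes $M(\infty)$. Note that $J=J_k$ for $r\le r_{k+1}$.

At stage $k$ we open wide sectors behind many arcs of small total length. Crossing these arcs costs little Dirichlet energy, whereas the flux of a minimal graph through them is at most their length. Suppose that $r_k$ and all earlier data have been chosen.

\emph{Step 1: the arcs.} Choose $0<\alpha<1$ with $2\pi\alpha\max J_{k-1}(r_k,\cdot)\le2^{-k}$. Let $\chi\ge0$ be smooth and $2\pi$-periodic, with mean $1$, and positive exactly on $(0,2\pi\alpha)$ modulo $2\pi$. For an integer $N_k\ge2^k$, put
\[
\chi_k(\theta)=\chi(N_k\theta),\qquad\Phi_k(\theta)=\int_0^\theta\chi_k.
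\]
Then $\Phi_k(\theta)-\theta$ is $2\pi$-periodic and at most $2\pi/N_k$ in absolute value. For $j\le k$, let $F_{j,k}=\Phi_j\circ\dots\circ\Phi_k$, and let $F_{j,j-1}$ be the identity. On the collar $r=r_k-\tau/N_k$, $0\le\tau\le1$, define
\[
\Theta_j=F_{j,k-1}\bigl(\tau\theta+(1-\tau)\Phi_k(\theta)\bigr),\qquad j\le k.
\]
The gradients of these functions are bounded independently of $N_k$, and the collar has area $O(1/N_k)$. Fix $N_k$ so large that each has Dirichlet integral at most $2^{-k}$ on the collar.

\emph{Step 2: a cutoff.} Let $\delta=2^{-k}/N_k$ and $\varrho=r-r_k$. Choose $\psi_k$ with $\psi_k(\varrho)=\varrho-\delta/2$ for $\varrho\ge\delta$. There is a constant $A$, independent of $\Lambda_k$, such that
\begin{equation}\label{Jk}
\tfrac12\Lambda_k\chi_k\varrho\le J_k\le(A+\Lambda_k\chi_k)\varrho\qquad\text{for }\varrho\ge\delta.
\end{equation}
Choose $L>0$ with $2\pi A/L^2+6N_k/L\le2^{-k}$, and set $r_{k+1}=r_k+1+\delta\exp(e^L)$. The following estimates hold for every $\Lambda_k>0$.

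Let $s(\theta)$ be the distance from $\theta$ to $\{\chi_k=0\}$ in the line element $\Lambda_k\chi_k\,d\theta$. Then $|s'|=\Lambda_k\chi_k$ almost everywhere, and $s$ is monotone on each of $2N_k$ arcs and zero elsewhere. Let $t=\log\max(1,\varrho/\delta)$, and define
\[
\varphi_k=\bigl(1-L^{-1}\log(1+s+t)\bigr)_+\qquad\text{for }\varrho\ge0.
\]
Put $\varphi_k=1$ for $\varrho\le-\delta$, and interpolate linearly in $r$ on $-\delta\le\varrho\le0$. The support of $\varphi_k$ lies in $\{r<r_{k+1}\}$.

On $A_k=\{|\varrho|\le\delta\}$, the radial derivative vanishes unless $\varrho<0$ and $\chi_k>0$. Hence
\[
\int_{A_k}|\nabla\varphi_k|\le\iint_{A_k}\bigl(J|\partial_r\varphi_k|+|\partial_\theta\varphi_k|\bigr)\,dr\,d\theta
\le2^{-k}+4N_k\delta=5\cdot2^{-k}.
\]
Let $\omega=L^{-1}(1+s+t)^{-1}$ where $1+s+t<e^L$, and $\omega=0$ elsewhere. For $\varrho>\delta$, \eqref{Jk} gives
\[
|\nabla\varphi_k|^2J=\omega^2\Bigl(\frac{J}{\varrho^2}+\frac{\Lambda_k^2\chi_k^2}{J}\Bigr)\le\omega^2\,\frac{A+3\Lambda_k\chi_k}{\varrho}.
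\]
Since $dt=d\varrho/\varrho$, we conclude that
\[
\int_{M\setminus A_k}|\nabla\varphi_k|^2\le\frac{2\pi A}{L^2}+6N_k\iint_{s,t\ge0}\omega^2\,ds\,dt
\le\frac{2\pi A}{L^2}+\frac{6N_k}{L}\le2^{-k}.
\]

\emph{Step 3: the sectors.} For $j\le k$ we have $|F_{j,k}'|\le C\chi_k$, with $C$ independent of $\Lambda_k$. The Dirichlet integral of $F_{j,k}(\theta)$ over $r_k\le r\le r_{k+1}$ is therefore at most
\[
C^2\int_{r_k}^{r_{k+1}}\!\!\int_0^{2\pi}\frac{\chi_k^2}{1+\Lambda_k\chi_k\psi_k(r-r_k)}\,d\theta\,dr.
\]
By dominated convergence we can fix $\Lambda_k$ so that this is at most $2^{-k}$. This completes the induction.

By Step 2 and Lemma~\ref{LemCut}, positive entire solutions of \eqref{mse} are constant. It remains to solve the linear problem.

Fix $j$. The function $\Theta_j$ has been defined on the collars with $k\ge j$. Extend it by $\theta$ inside the $j$th collar, and by $F_{j,k}(\theta)$ between the collars $k$ and $k+1$. By Steps 1 and 3, $\Psi_j=e^{i\Theta_j}$ is locally Lipschitz with finite Dirichlet integral on $\{r\ge1\}$. Moreover,
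\[
|\Psi_j-e^{i\theta}|\le\gamma_j:=\sum_{k\ge j}2\pi/N_k\to0.
\]

Identify $M$ conformally with $\mathbb C$ or with the unit disc $\D$, so that $o=0$. We use the classical length--area argument: the lengths $\ell(\sigma)$ of the $\Psi_j$-images of concentric circular arcs of radius $\sigma$ in $\{r\ge1\}$ satisfy $\int\ell(\sigma)^2\sigma^{-1}d\sigma<\infty$.

If $M=\mathbb C$, this gives a large circle about $0$ on which $e^{i\theta}$ oscillates by at most $3\gamma_j$. That is impossible for large $j$, since every ray $\theta=\mathrm{const}$ crosses the circle. So $M=\D$.

For $\xi\in\partial\D$, the same argument gives a small $\sigma>0$ such that $e^{i\theta}$ oscillates by at most $3\gamma_j$ on $\D\cap\{|z-\xi|=\sigma\}$. The geodesic from $o$ to any point of $\D\cap\{|z-\xi|<\sigma\}$ meets this arc, so the same bound holds on that set. As $j$ is arbitrary, $e^{i\theta}$ extends continuously to $\partial\D$.

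Given a continuous function $f$ on the circle, let $h$ be the Poisson integral of the boundary values of $f(e^{i\theta})$. Then $h$ is harmonic on $M$, and $h-f(e^{i\theta})\to0$ uniformly as $r\to\infty$. This proves (a).

\subsection*{The manifold $M_1$}
This is a variant of Ding's rotationally symmetric example \cite{D2}, with control of the curvature. Let $f_j(r)=2^{-j}\cosh(4^j(r-r_j))$ for $j\ge1$. Choose the $r_j$ so large that $r_{j+1}>4r_j$, $b(r_j/2)>16^j$, and $f_j>\sinh r$ on $[0,\infty)\setminus(r_j/2,2r_j)$.

The function $f_0=\min(\sinh r,\inf_jf_j)$ is piecewise smooth with concave corners, and $f_0''<bf_0$ at its smooth points with $r>0$. Rounding the corners gives a smooth $f$ with $f''\le bf$ and $f_0/2\le f\le2f_0$. Let $M_1=(\R^2,dr^2+f^2d\theta^2)$.

Its curvature is at least $-b(r)$. Since $\int_1^\infty dr/f<\infty$, it is conformally a disc and has nonconstant bounded harmonic functions. Since $f(r_j)\to0$, Lemma~\ref{LemCut} applies to radial cutoffs that fall from $1$ to $0$ in thin annuli about $r=r_j$.

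\subsection*{The manifold $M_2$}
We join two copies of $\R^3$ by small necks. A neck of size $r$ has capacity of order $r$, but area of order $r^2$.

Cut two copies of $\R^3$ along a flat disc of radius $1/2$ centred at $0$, and glue them crosswise. This is a double cover branched along a circle. Give it the smooth structure in which the projection doubles the polar angle about the circle and preserves the distance to it. Choose a smooth metric that is invariant under the deck involution and equals the lifted Euclidean metric over $|x|\ge3/4$. Off the circle, it is uniformly comparable to the lifted Euclidean metric.

Fix a small $\eta\in(0,1)$. For $j\ge1$, let $r_j=2^{-j}\eta$ and $R_j=\ell_j^3r_j$, where $\ell_j\ge3$ is an integer. Let $\mathcal B_j$ consist of the $\ell_j^3$ balls of radius $r_j$ with centres in
\[
R_j\bigl((1,1,1)+\ell_j^{-1}\{1,\dots,\ell_j\}^3\bigr).
\]
Neighbouring centres are at distance $\ell_j^2r_j$. Choose the $\ell_j$ so that $R_1\ge10$ and $R_{j+1}\ge10R_j$. Join two copies of $\R^3$ by a rescaled copy of the model over each ball. The result is a complete manifold $M_2$ with an isometric involution. It is flat except over the balls, and $|\sect|\le Cr_j^{-2}$ over those in $\mathcal B_j$. Thus $|\sect|\le b(\rho)$ if the $\ell_j$ are large enough.

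\emph{Bounded harmonic functions are constant.} Split such a function into its even and odd parts under the involution. The even part descends to a bounded weak solution of a uniformly elliptic divergence form equation on $\R^3$. It is constant by Moser's theorem \cite{Mos}.

Suppose that the odd part $h$ is nonzero, and normalize $\sup|h|=1$. It vanishes on the branch circles. Harnack's inequality in the model, applied to $1\pm h$, gives $1-|h|\ge c$ over every ball, with one constant $c>0$. Therefore $v=\min(1,(1-|h|)/c)$ descends to a nonnegative Euclidean superharmonic function on $\R^3$. It equals $1$ on all the balls and has infimum $0$.

Let $x_i$ range over the centres of $\mathcal B_j$, and put
\[
U_j(x)=\sum_i\frac{r_j}{\max(|x-x_i|,r_j)}.
\]
This function is harmonic off the closed balls and vanishes at infinity. The nearest centre contributes at most $1$. The others contribute at most $Cr_j\ell_j^2/(\ell_j^2r_j)=C$. Thus $U_j\le C_0$ with $C_0$ independent of $j$, and $v\ge U_j/C_0$ by the maximum principle. But $U_j\ge\ell_j^3r_j/(5R_j)=1/5$ on $|x|\le R_j$. Letting $j\to\infty$ contradicts $\inf v=0$.

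\emph{A nonconstant bounded solution exists.} Let $h\colon M_2\to[-1,1]$ be smooth and equal to $-1$ and $1$, respectively, on the two flat sheets outside the necks. Let $u_\eps\to u$ be given by Lemma~\ref{LemApprox}.

Choose a smooth $0\le\xi\le1$ on $\R^3$ that equals $1$ outside the balls and vanishes near the closed concentric balls of three quarters the radius. We can arrange $|\nabla\xi|\le C/r_j$ on the balls of $\mathcal B_j$. From now on $P_1$, $S_\eps$, and $G=G_{0,\eps}$ refer to Euclidean $\R^3$. Since $G(y)\le1/(4\pi|y|)$,
\[
\int_{\R^3}G|\nabla\xi|\le C\sum_j\frac{\ell_j^3r_j^2}{R_j}=C\eta.
\]

On the sheet where $h=-1$, put $w=e^{2K(u_\eps+1)}\in[1,e^{4K}]$. There $2K\cM[u_\eps]=\eps\log w$. Repeat the proof of Lemma~\ref{LemKey}, using $Y=\xi G\nabla w/W$ in \eqref{stokes} and $F=\xi(w-1)$ in \eqref{green}. The only new terms are $G\langle\nabla\xi,\nabla w\rangle/W$ and $(w-1)\langle\nabla\xi,\nabla G\rangle$. Both are bounded in absolute value by $CG|\nabla\xi|$. Hence
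\[
P_1\bigl(\xi(w-1)\bigr)(0)\le S_\eps\bigl(\xi(w-1-w\log w)\bigr)(0)+C\eta\le C\eta,
\]
with $C$ independent of $\eps$ and $\eta$.

In the limit, $P_1(\xi(1+u))(0)\le C\eta$ on this sheet. The same argument for $-u_\eps$ gives $P_1(\xi(1-u))(0)\le C\eta$ on the other. If $u$ were constant, adding the two would give $P_1\xi(0)\le C\eta$. This is false for small $\eta$, because $\xi=1$ on the unit ball. So $u$ is a nonconstant bounded entire solution, and Theorem~\ref{ThmEx} is proved. \qed

\end{document}
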